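\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\bx}{\mathbf x}
\newcommand{\oH}{{\overline H}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\diam}{\operatorname{diam}}

\title{The Kato square root problem on Lie groups of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kato square root problem; nondoubling spaces; amenable Lie groups; dyadic partitions; affine approximation}

\begin{document}

\begin{abstract}
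Let $G$ be a connected Lie group with a right Haar measure, and let $\nabla$ be the gradient of a H\"ormander system of left-invariant vector fields. We prove the homogeneous Kato estimate $\|L^{1/2}f\|_2\approx\|\nabla f\|_2$ for every operator $L=b\nabla^*A\nabla$ with bounded, measurable, complex, accretive coefficients. Bandara, ter Elst and McIntosh had obtained it for local direct products of a compact and a nilpotent group. The main case here is that of amenable groups of exponential growth, which are not doubling and have no spectral gap. We also prove the estimate on manifolds of bounded geometry that are quasi-isometric to a connected Lie group.
\end{abstract}

\maketitle

\section{Introduction}

Kato's square root problem was solved on the line in \cite{CMM} and in $\R^n$ in \cite{AHLMT}. Since then the solution has been carried over to various manifolds and Lie groups, see for instance \cite{AMR,AKM,BEM,BM,BR,Mo}. On a noncompact space the problem has two versions. The inhomogeneous one asks for the domain of the square root and depends only on the local geometry. The homogeneous one involves all scales, and it is the subject of this paper.

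By a \emph{standard space} $(M,d,\mu,\nabla)$ we mean one of the following:
\begin{itemize}
\item[(G)] a connected Lie group with a right Haar measure, where $\nabla=(X_1,\dots,X_p)$ consists of linearly independent left-invariant vector fields generating the Lie algebra, and $d$ is their Carnot--Carath\'eodory distance;
\item[(R)] a complete connected Riemannian manifold with bounded Ricci curvature and positive injectivity radius, with its distance, volume and gradient.
\end{itemize}
Let $A$ be a measurable field of complex matrices (of endomorphisms of the complexified tangent space in case (R)) and let $b$ be a measurable function. We assume that, for some $0<\kappa\le\Lambda$,
\begin{equation}\label{ell}
\|A\|_\infty,\|b\|_\infty\le\Lambda,\qquad \re b\ge\kappa,\qquad \re\langle A\nabla f,\nabla f\rangle\ge\kappa\|\nabla f\|_2^2\quad\text{for } f\in W^{1,2}(M).
\end{equation}
The operator $\nabla^*A\nabla$ is defined by its form. Then $L=b\nabla^*A\nabla$ is sectorial on $L^2(\mu)$, of angle less than $\pi$, and so it has a square root.

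\begin{defn}
A standard space $M$ has the \emph{square root property} (SRP) if, for all $0<\kappa\le\Lambda$, there is $C\ge1$ such that \eqref{ell} implies $\Dom(L^{1/2})=W^{1,2}(M)$ and
\[
C^{-1}\|\nabla f\|_2\le\|L^{1/2}f\|_2\le C\|\nabla f\|_2,\qquad f\in W^{1,2}(M).
\]
\end{defn}

The inhomogeneous estimate, in which $\|f\|_2$ is added to each side, holds on every standard space. This is due to Bandara, ter Elst and McIntosh \cite{BEM} in case (G) and to Bandara and McIntosh \cite{BM} in case (R). It gives the SRP whenever there is a spectral gap, in particular on nonamenable groups. In \cite[Theorem 1.2]{BEM} the SRP is proved for local direct products of a compact and a nilpotent group. Global estimates on cylindrical manifolds were recently obtained in \cite{BR}. To our knowledge, the SRP was not known for any amenable group of exponential growth, not even for the $ax+b$ group. On such groups the theory of singular integrals has concentrated on left-invariant operators, see \cite{HS,LM,Ma}. We prove the following.

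\begin{thm}\label{main}
Every connected Lie group has the SRP, with respect to a right Haar measure and any system of vector fields as in {\rm (G)}.
\end{thm}

The theorem covers the $ax+b$ groups, the solvable extensions of stratified groups, the Iwasawa groups $NA$ of any rank, and unimodular groups such as Sol. The proof is insensitive to the local geometry, so it also applies to spaces with no symmetry.

\begin{thm}\label{main2}
Every manifold of type {\rm (R)} which is quasi-isometric to a connected Lie group has the SRP. This includes all connected homogeneous Riemannian manifolds, and all normal coverings of closed manifolds with virtually polycyclic deck group.
\end{thm}

Exponential growth obstructs the usual proof in two places. The first is the summation of off-diagonal estimates. At distance $rt$ the resolvent $(1+t^2L)^{-1}$ is only known to decay like $e^{-cr}$, while volumes grow like $e^{Crt}$. The second is the inequality $\|\nabla^2f\|_2\lesssim\|\nabla^*\nabla f\|_2$, which underlies the homogeneous result of \cite{BEM} and fails on the $ax+b$ group \cite{GQS}.

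Our starting point is the idea of De Mari, Levi, Monti and Vallarino \cite{DLMV}. They replace balls by a nested family of cylinders, each obtained by moving a base along a flow, with a base whose width is exponential in the height. Their construction builds on \cite{GS,HS,LVY}. Sets of the same shape on general solvable groups, defined through a Cartan subalgebra, appear in Hebisch's preprint \cite{He}. We use cylinders to approximate Sobolev functions by affine ones, in the manner of Dorronsoro's theorem (see \cite{Do}, and \cite{FO,Ry} for Carnot groups). A Hardy inequality along the flow lines takes the place of the missing second order estimate; on Euclidean domains, a different substitute was found in \cite{EHT}. We avoid off-diagonal estimates by measuring, on each cylinder, the distance from a function to the approximate solutions of $Lv=0$. The test functions and the stopping time that control these distances are those of \cite{AHLMT}.

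The paper is organized as follows. Section \ref{sec:prel} reduces the geometry to that of a split solvable group. In Section \ref{sec:cyl} we construct dyadic partitions with thin boundaries (Theorem \ref{dyadic}). Section \ref{sec:aff} contains the affine approximation theorem (Theorem \ref{dor}) and a criterion of $T(b)$ type. Theorem \ref{main} is proved in Section \ref{sec:srp}. In Section \ref{sec:man} we prove Theorem \ref{main2} and show that $L^{1/2}$ is a Lipschitz function of the coefficients.

We write $X\lesssim Y$ when $X\le CY$ with $C$ depending only on the spaces involved, on $\kappa,\Lambda$, and on constants fixed in the statement at hand. We write $X\approx Y$ when $X\lesssim Y\lesssim X$. Numbered constants keep their value. The norm $\|\cdot\|$ is that of $L^2$, and $F_E=\fint_EF$ is the mean of $F$ on $E$.

\section{Preliminaries and notation}\label{sec:prel}

\subsection{Standard spaces}
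For a subset $E$ of a standard space $M$ we put
\[
E^{(r)}=\{x: d(x,E)<r\},\qquad \partial_rE=\{x\in E: d(x,M\setminus E)\le r\}.
\]
Closed balls are compact, and $|\nabla\zeta|$ is bounded almost everywhere by the Lipschitz constant of $\zeta$. For each $r>0$ there is a constant $C(r)$ such that, for all $x\in M$,
\begin{equation}\label{local}
\mu(B(x,r))\le C(r)\mu(B(x,\tfrac12)),\qquad \inf_{c\in\C}\|f-c\|_{L^2(B(x,r))}\le C(r)\|\nabla f\|_{L^2(B(x,3r))}.
\end{equation}
On a nilpotent group, the doubling property and the scale-invariant Poincar\'e inequality hold at all scales. For these facts see \cite{SC,VSC}. We put $a=1/b$, and we note that $\re a\ge\kappa/\Lambda^2$.

\begin{thm}[{\cite[Theorem 1.1]{BEM}, \cite[Theorem 1.1]{BM}}]\label{inhom}
On a standard space, \eqref{ell} implies $\Dom(L^{1/2})=W^{1,2}(M)$ and $\|L^{1/2}f\|\lesssim\|f\|+\|\nabla f\|$.
\end{thm}

Here the cited theorems are applied to $1+L=b(a+\nabla^*A\nabla)$, whose square root differs from $L^{1/2}$ by a bounded operator. The constants in their proofs depend on the coefficients only through $\kappa$ and $\Lambda$. The conventions of \cite{BEM} become ours after the inversion $x\mapsto x^{-1}$. For standard facts on fractional powers we refer to \cite[Chapter 3]{Ha}.

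\begin{oss}\label{upper}
To prove the SRP it suffices to show that $\|L^{1/2}f\|\lesssim\|\nabla f\|$ whenever \eqref{ell} holds. Indeed, $L'=\bar b\nabla^*A^*\nabla$ also satisfies \eqref{ell}, and $L^*=\bar aL'\bar b$. So for $f\in\Dom(L)$, which is dense in $W^{1,2}(M)$,
\[
\kappa\|\nabla f\|^2\le|\langle Lf,\bar af\rangle|=|\langle L^{1/2}f,\bar a(L')^{1/2}f\rangle|\lesssim\|L^{1/2}f\|\,\|\nabla f\|.
\]
By Theorem \ref{inhom}, the SRP therefore holds if $M$ has a \emph{spectral gap}, that is, if $\|f\|\lesssim\|\nabla f\|$. It also holds if $M$ is compact, because then $L^{1/2}f=L^{1/2}(f-f_M)$.
\end{oss}

Let $R_t=(1+t^2L)^{-1}$ and $\|\phi\|_{(t)}=\|\phi\|+t\|\nabla\phi\|$. The form $\langle aw,\phi\rangle+t^2\langle A\nabla w,\nabla\phi\rangle$ is coercive for this norm. It equals $\langle af,\phi\rangle$ when $w=R_tf$. It equals $t^2\langle A\nabla f,\nabla\phi\rangle$ when $f\in W^{1,2}(M)$ and $w=f-R_tf=t^2LR_tf$. Hence
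\begin{align}
\|R_tf\|_{(t)}&\lesssim\sup_{\|\phi\|_{(t)}\le1}|\langle af,\phi\rangle|\lesssim\|f\|,\label{res1}\\
\|f-R_tf\|_{(t)}&\lesssim t^2\sup_{\|\phi\|_{(t)}\le1}|\langle A\nabla f,\nabla\phi\rangle|\lesssim t\|\nabla f\|.\label{res2}
\end{align}

\subsection{Rough isometries}
For two standard spaces we write $M\sim M'$ if there is a quasi-isometry $\Phi\colon M\to M'$ with $\mu(B(x,1))\approx\mu'(B(\Phi x,1))$. By \eqref{local} this is an equivalence relation, and we may take $\Phi$ and a quasi-inverse $\Phi'$ to be Borel. The next lemma is the familiar discretization argument of \cite{Ka,CS}.

\begin{lem}\label{transplant}
If $M\sim M'$, there are linear maps $J\colon L^2_{\rm loc}(M')\to W^{1,2}_{\rm loc}(M)$ and $J'\colon L^2_{\rm loc}(M)\to W^{1,2}_{\rm loc}(M')$, which fix constants and are bounded on $L^2$, and there is a constant $C_1$, such that for every Borel set $E\subset M'$:
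\begin{enumerate}[label=$(\roman*)$]
\item $\|Ju\|_{L^2(\Phi^{-1}E)}\lesssim\|u\|_{L^2(E^{(C_1)})}$;
\item $\mu(\Phi^{-1}E)\lesssim\mu'(E^{(C_1)})$ and $\mu'(E)\lesssim\mu(\Phi^{-1}(E^{(C_1)}))$;
\item $\|\nabla Ju\|+\|u-J'Ju\|\lesssim\|\nabla u\|$ and $\|\nabla J'f\|+\|f-JJ'f\|\lesssim\|\nabla f\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a maximal $1$-separated set $\{x_i\}\subset M$ and a uniformly Lipschitz partition of unity $\{\chi_i\}$ subordinate to the balls $B(x_i,2)$. Put $Ju=\sum_iu_{B(\Phi x_i,1)}\chi_i$, and define $J'$ in the same way from $\Phi'$. For a suitable $C$ and every $c\in\C$,
\[
|Ju(x)-c|^2+|\nabla Ju(x)|^2\lesssim\fint_{B(\Phi x,C)}|u-c|^2,\qquad |J'Ju(y)-c|^2\lesssim\fint_{B(y,C)}|u-c|^2.
\]
The first bound with $c=0$, together with Fubini's theorem, gives $(i)$. Applying $(i)$ and its analogue for $J'$ to the function $1$ gives $(ii)$. For $(iii)$, integrate the two bounds over the unit balls centred at the points of a net, choose $c$ on each ball by \eqref{local}, and sum.
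\end{proof}

A \emph{split solvable} group is a connected, simply connected solvable Lie group such that every $\ad X$ has real spectrum. The following reduction is known, see \cite[Lemma 6.7]{Co}. We recall the argument in order to keep track of the measures.

\begin{prop}\label{shadow}
If $G$ is an amenable space of type {\rm (G)}, then $G\sim S$ for a split solvable group $S$ with a right Haar measure and a left-invariant Riemannian metric.
\end{prop}

\begin{proof}
On a space of type (G) we have $\mu(B(x,1))=\Delta(x)\mu(B(1,1))$, where $\Delta$ is the modular character defined by $\mu(xE)=\Delta(x)\mu(E)$. The inclusion of a closed connected normal cocompact subgroup is a quasi-isometry that preserves $\Delta$. So is the quotient by a compact normal subgroup. Both operations thus preserve the class of $G$.

Since $G$ is amenable, its radical $G_0$ is cocompact. Let $N_0$ be the closure of $[G_0,G_0]$. This group is connected and nilpotent, so it has a unique maximal compact subgroup $K_0$, and $N_0/K_0$ is simply connected. Write $G_0/N_0=\R^k\times\mathbb T^l$, and let $G_1$ be the preimage of $\R^k$ in $G_0/K_0$. Then $G_1$ is simply connected and solvable, and $G\sim G_1$.

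Let $\mathfrak g$ be the Lie algebra of $G_1$. Decompose $\mathfrak g_\C=\bigoplus\mathfrak g_\alpha$ into the generalized root spaces of a Cartan subalgebra $\mathfrak c$. We have $\mathfrak g=\mathfrak c+[\mathfrak g,\mathfrak g]$, and by Lie's theorem each root extends to a linear form on $\mathfrak g$ vanishing on $[\mathfrak g,\mathfrak g]$. Let $\delta(X)$ be the derivation of $\mathfrak g$ that acts on $\mathfrak g_\alpha$ as $i\operatorname{Im}\alpha(X)$. The closure $K$ of $\exp\delta(\mathfrak g)$ is a torus of automorphisms of $G_1$, acting trivially on $G_1/[G_1,G_1]$. The map $\delta$ integrates to a homomorphism $\vartheta\colon G_1\to K$.

Let $S$ be the kernel of the homomorphism $G_1\rtimes K\to K$ given by $(x,k)\mapsto\vartheta(x)k$. It is diffeomorphic to $G_1$, and both groups are closed, normal and cocompact in $G_1\rtimes K$. So $G_1\sim S$. By Lie's theorem the eigenvalues of $\ad X-\delta(X)$ depend only on $X$ modulo $[\mathfrak g,\mathfrak g]$. For $X\in\mathfrak c$ they are the numbers $\re\alpha(X)$. Hence $S$ is split.
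\end{proof}

\subsection{Split solvable groups}
From now on $S$ is a nontrivial split solvable group, with Lie algebra $\mathfrak s$, right Haar measure $\rho$ and a left-invariant Riemannian metric. We denote by $B(r)$ the open ball of radius $r$ about the identity, so that $E^{(r)}=EB(r)$.

Fix a Cartan subalgebra $\mathfrak c$ and write $\mathfrak s=\mathfrak c\oplus\mathfrak v$, where $\mathfrak v=\bigoplus_{\alpha\ne0}\mathfrak s_\alpha$ is the sum of the generalized root spaces. The subalgebra $\mathfrak n$ generated by $\mathfrak v$ is an ideal. It lies in $[\mathfrak s,\mathfrak s]$, so it is nilpotent, and $\mathfrak s/\mathfrak n$ is nilpotent as a quotient of $\mathfrak c$. Choose $Z_1,\dots,Z_q\in\mathfrak c$ that form a basis of $\mathfrak s$ modulo $[\mathfrak s,\mathfrak s]$. They generate a nilpotent algebra $\mathfrak h\subset\mathfrak c$, and their images generate $\mathfrak s/\mathfrak n$.

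Let $N$ and $H$ be the corresponding closed subgroups, and let $\pi\colon S\to\oH=S/N$ be the projection. Then $S=NH$, although $N\cap H$ need not be trivial. Let $\bx\colon S\to\R^q$ be the homomorphism with $Z_i\bx_k=\delta_{ik}$. It is Lipschitz and vanishes on $N$. We call \emph{affine} the functions $c+\xi\cdot\bx$ with $c\in\C$ and $\xi\in\C^q$. We put $Du=(Z_1u,\dots,Z_qu)$, so that $D(\xi\cdot\bx)=\xi$.

We give $N$ the Carnot--Carath\'eodory distance of a basis of $\mathfrak v$ taken from the spaces $\mathfrak s_\alpha$. We give $H$ and $\oH$ the distances defined by the $Z_i$. The balls about the identity are $B_N(r)$, $B_H(r)$ and $B_\oH(r)=\pi B_H(r)$, and $|\cdot|$ is Haar measure on these three doubling groups. After multiplying the $Z_i$ by a large constant we have
\begin{equation}\label{proj}
\pi B(t)\subset B_\oH(t),\qquad t\ge1.
\end{equation}
The exponential distortion of $N$ is classical, see \cite{Os}. We need it in the following form.

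\begin{lem}\label{distortion}
There is a constant $C_2\ge1$ such that for every $t\ge1$:
\begin{enumerate}[label=$(\roman*)$]
\item $N\cap B(t)\subset B_N(e^{C_2t})$;
\item $h^{-1}B_N(r)h\subset B_N(e^{C_2t}r)$ for $h\in B_H(t)$ and $r>0$;
\item each element of $B_N(e^t)$ is a product of at most $C_2$ factors $\exp Y$, where $Y$ lies in some $\mathfrak s_\alpha$, $\alpha\neq0$, and $|Y|\le e^{C_2t}$;
\item $B_N(e^t)\cup B_H(t)\subset B(C_2t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma$ be a faithful finite-dimensional representation of $\mathfrak s$. If $Y\in\mathfrak n$ and $\exp Y\in B(t)$, then the matrix $e^{\sigma Y}$ has norm at most $e^{Ct}$. Since $\sigma Y$ is nilpotent, it is a fixed polynomial in $e^{\sigma Y}$, and so $|Y|\le e^{C't}$. Now $(i)$ follows from $d_N(1,\exp Y)\lesssim1+|Y|$. Property $(ii)$ holds because $\operatorname{Ad}h^{-1}$ preserves $\mathfrak v$ and has norm at most $e^{Ct}$.

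For $(iii)$, consider the free nilpotent group, of the same step as $N$, on the chosen basis $\{Y_i\}$ of $\mathfrak v$. It is generated by the compact set of the elements $\exp(sY_i)$, $|s|\le1$. By Baire's theorem its unit ball lies in a fixed power of this set. Dilating and projecting to $N$ gives $(iii)$.

Finally, for $Y$ as in $(iii)$ fix $Z\in\mathfrak c$ with $\alpha(Z)>0$, and write
\[
\exp Y=\exp(sZ)\exp(e^{-s\ad Z}Y)\exp(-sZ).
\]
The middle factor is bounded for a suitable $s\approx t$. This proves $(iv)$ for $B_N(e^t)$, and for $B_H(t)$ it is clear.
\end{proof}

\section{Cylinders and dyadic partitions}\label{sec:cyl}

We first describe cylinders of a fixed height. Then we modify them slightly to obtain nested partitions of $S$.

\subsection{Cylinders}
By Lemma \ref{distortion} we can fix $\gamma$ so large that, with $T=e^{\gamma t}$,
\begin{equation}\label{admissible}
N\cap B_H(14t)B(t)B_H(14t)\subset B_N(T),\qquad t\ge1.
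\end{equation}

\begin{defn}
The \emph{cylinders} of scale $t\ge1$ and centre $z\in S$ are the sets $zP_k$, where
\[
P_k=B_N(kT)B_H(kt),\qquad k=1,\dots,14.
\]
For $F\ge0$ we put $\mathcal A_zF=\fint_{B_H(14t)}\fint_{B_N(14T)}F(znh)\,dn\,dh$.
\end{defn}

Let $\mathcal X_t\subset S$ be a set that $\pi$ maps bijectively onto a maximal $5t$-separated subset of $\oH$. Let $\mathcal N_t$ be a maximal $5T$-separated subset of $N$. Our set of centres is $\mathcal Z_t=\mathcal X_t\mathcal N_t$.

\begin{prop}\label{cyl}
Uniformly in $t\ge1$ and $z\in S$, the following hold:
\begin{enumerate}[label=$(\roman*)$]
\item $P_kB(t)\subset P_{k+1}$ for $k\le13$, and $\diam P_{14}\le C_3t$ for a constant $C_3>1$;
\item $\rho(zP_k)\approx\Delta(z)|B_N(T)|\,|B_\oH(t)|$;
\item $\fint_{zP_7}F\lesssim\mathcal A_zF\lesssim\fint_{zP_{14}}F$ for $F\ge0$;
\item as $z$ ranges over $\mathcal Z_t$, the sets $zP_2$ are disjoint, the sets $zP_5$ cover $S$, and the sets $zP_{14}$ have bounded overlap.
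\end{enumerate}
\end{prop}

\begin{proof}
Let $h\in B_H(kt)$ and $g\in B(t)$. By \eqref{proj} there is $h'\in B_H((k+1)t)$ with $\pi h'=\pi(hg)$. Then $hg\in B_N(T)h'$ by \eqref{admissible}, which gives the inclusion in $(i)$. The bound on the diameter follows from Lemma \ref{distortion}$(iv)$.

In $(ii)$ and $(iii)$ we may take $z=1$. With suitable normalizations,
\[
\int_SF\,d\rho=\int_\oH F^\flat,\qquad\text{where}\quad F^\flat(\pi x)=\int_NF(nx)\,dn.
\]
By \eqref{admissible}, if $h\in B_H(14t)$ and $nh\in P_k$, then $n\in B_N((k+1)T)$. This proves $(ii)$. It also shows that for $h\in B_H(14t)$
\[
(F1_{P_7})^\flat(\pi h)\le\int_{B_N(14T)}F(nh)\,dn\le(F1_{P_{14}})^\flat(\pi h).
\]
To average this in $h$, let $V(r)$ be the Haar measure in $H\cap N$ of $B_H(r)\cap N$. Every fibre of $\pi$ meets $B_H(2r)$ in measure at most $V(4r)$, and the fibres over $B_\oH(r)$ meet it in measure at least $V(r)$. Hence
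\[
V(r)|B_\oH(r)|\le|B_H(2r)|\le V(4r)|B_\oH(2r)|,
\]
and by doubling $V(r)\approx|B_H(r)|/|B_\oH(r)|$. So the image under $\pi$ of the normalized measure of $B_H(14t)$ has density $\lesssim|B_\oH(t)|^{-1}$ everywhere, and $\approx|B_\oH(t)|^{-1}$ on $B_\oH(7t)$. This gives $(iii)$.

We turn to $(iv)$. Given $y\in S$, choose $x\in\mathcal X_t$ with $\pi(x^{-1}y)\in B_\oH(5t)$. Then $y\in xNB_H(5t)=x\mathcal N_tP_5$, so the sets $zP_5$ cover $S$. Suppose now that $xnP_k$ meets $x'n'P_k$. Then $d_\oH(\pi x,\pi x')<2kt$. If $x=x'$, then \eqref{admissible} also gives $d_N(n,n')<(2k+1)T$. For $k=2$ the two centres must coincide. For $k=14$ the overlap is bounded by the doubling property of $\oH$ and $N$.
\end{proof}

\subsection{Dyadic partitions}
Put $\theta=4C_3$ and $t_j=\theta^j$ for $j\ge0$. Unlike in \cite{DLMV}, we do not need a set and its parent to have comparable measures. What we need instead is that boundaries are thin, and this follows from an iteration in the spirit of Christ \cite{Ch}.

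\begin{thm}\label{dyadic}
There are Borel partitions $\D_j=\{Q_z: z\in\mathcal Z_{t_j}\}$ of $S$, $j\ge0$, and there is $\eta\in(0,1]$, with the following properties:
\begin{enumerate}[label=$(\roman*)$]
\item each set of $\D_{j+1}$ is a union of sets of $\D_j$;
\item $zP_1B(t_j/2)\subset Q_z\subset zP_6$ for $Q_z\in\D_j$, the cylinders being of scale $t_j$;
\item $\rho(\partial_rQ)\lesssim(r/t_j)^\eta\rho(Q)$ for $Q\in\D_j$ and $r\ge1$;
\item $\rho(\partial_r(S\setminus Q))\lesssim(r/t_j)^\eta\rho(Q)$ for $Q\in\D_j$ and $1\le r\le t_j/2$.
\end{enumerate}
\end{thm}

We let $\D$ be the disjoint union of the $\D_j$, and we write $Q'\prec Q$ if $Q'$ is $Q$ or one of its descendants. For $Q=Q_z\in\D_j$ we put $t_Q=t_j$ and $Q^*=zP_7$. By $(ii)$ and Proposition \ref{cyl},
\begin{equation}\label{star}
Q^{(t_Q)}\subset Q^*,\qquad\diam Q^*\le C_3t_Q,\qquad\rho(Q^*)\approx\rho(Q),\qquad\sum_{Q\in\D_j}1_{Q^*}\lesssim1.
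\end{equation}

\begin{proof}
At each scale $t_j$, Proposition \ref{cyl}$(iv)$ provides a Borel partition $\{V_z\}$ with $zP_2\subset V_z\subset zP_5$. For $j=0$ put $Q_z=V_z$. For $j\ge1$ let $Q_z$ be the union of the sets of $\D_{j-1}$ whose centres lie in $V_z$. Then $(i)$ holds. By induction, the sets of $\D_{j-1}$ contain their centres and have diameter at most $C_3t_{j-1}=t_j/4$. Hence $Q_z\subset V_zB(t_j)\subset zP_6$. A set of $\D_{j-1}$ that meets $zP_1B(t_j/2)$ has its centre in $zP_1B(t_j)\subset V_z$. This proves $(ii)$.

Let $\varepsilon_j(r)=\sup_{Q\in\D_j}\rho(\partial_rQ)/\rho(Q)\le1$, and suppose that $r\le t_{j-1}$. By $(ii)$, the children of $Q_z\in\D_j$ that meet $zP_1$ are at distance at least $t_j/4>r$ from $S\setminus Q_z$. Their total measure is at least $\rho(zP_1)\ge c\rho(Q_z)$, for a fixed $c\in(0,1)$. Every other child $Q'$ satisfies $Q'\cap\partial_rQ_z\subset\partial_rQ'$. Therefore $\varepsilon_j(r)\le(1-c)\varepsilon_{j-1}(r)$, and iterating gives $(iii)$.

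Finally, a point of $\partial_r(S\setminus Q)$ with $r\le t_j/2$ belongs to $\partial_rQ'$ for some $Q'\in\D_{j-1}$ contained in $Q^*$. So $(iv)$ follows from $(iii)$ and \eqref{star}.
\end{proof}

We shall use the Carleson embedding theorem. It follows from Doob's inequality and holds for any nested sequence of partitions. It says that if $c_Q\ge0$ and $\sum_{Q'\prec Q}c_{Q'}\le\rho(Q)$ for all $Q$, then $\sum_Qc_Q|F_Q|^2\le4\|F\|^2$.

\section{Affine approximation on cylinders}\label{sec:aff}

For $u\in W^{1,2}(S)$ and $Q\in\D$ we put
\[
e_Q(u)=t_Q^{-1}\inf_{c\in\C}\|u-c-(Du)_Q\cdot\bx\|_{L^2(Q^*)}.
\]
The main result of this section is the following.

\begin{thm}\label{dor}
For every $u\in W^{1,2}(S)$ we have $\sum_{Q\in\D}e_Q(u)^2\lesssim\|\nabla u\|^2$.
\end{thm}

\subsection{Oscillation along $N$ and along $H$}
Let $\tau_gu(x)=u(xg)$. In the next lemma each single term is $\lesssim\|\nabla u\|^2$ by Lemma \ref{distortion}$(iv)$. The point is that the terms can be summed.

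\begin{lem}\label{hardy}
For every $K\ge1$ and $u\in C_c^\infty(S)$,
\[
\sum_{j\ge0}t_j^{-2}\sup_{n\in B_N(e^{Kt_j})}\|\tau_nu-u\|^2\lesssim\|\nabla u\|^2.
\]
\end{lem}

\begin{proof}
The $\tau_g$ are isometries of $L^2(\rho)$. By Lemma \ref{distortion}$(iii)$, after enlarging $K$, we may fix a root $\alpha\ne0$ and take the supremum only over $n=\exp Y$ with $Y\in\mathfrak s_\alpha$ and $|Y|\le e^{Kt_j}$. Here any norm on $\mathfrak s_\alpha$ may be used. Pick $Z\in\mathfrak c$ with $\alpha(Z)=2$, and an inner product on $\mathfrak s_\alpha$ for which the nilpotent map $\ad Z-2$ has norm at most $1$. Then $e^{-r\ad Z}$ has norm at most $e^{-r}$ on $\mathfrak s_\alpha$ for $r\ge0$. Let $\{Y_i\}$ be an orthonormal basis of $\mathfrak s_\alpha$.

The root $\alpha$ defines a homomorphism $S\to\R$ whose kernel $S_0$ contains $N$. In the flow coordinates $x=y\exp(sZ)$, $y\in S_0$, we have $d\rho=dy\,ds$, where $dy$ is a right Haar measure of $S_0$. Put $u_s(y)=u(y\exp(sZ))$. Then $\partial_su_s=(Zu)_s$, and for $Y\in\mathfrak s_\alpha$
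\[
(\tau_{\exp Y}u)_s=\tau_{\exp(e^{s\ad Z}Y)}u_s.
\]
For $g\in L^2(S_0)$ define
\[
\mathcal E_s(g)=\inf_{g'\in C_c^\infty(S_0)}\Big(\|g-g'\|^2+\sum_i\|(e^{s\ad Z}Y_i)g'\|^2\Big).
\]
This is the squared distance from $(g,0)$ to a linear subspace of a Hilbert space. Hence it is a Hermitian quadratic form, and $0\le\mathcal E_s(g)\le\|g\|^2$. The sum over $i$ is the squared Hilbert--Schmidt norm of the map $Y\mapsto(e^{s\ad Z}Y)g'$. Lowering $s$ composes this map with a contraction, so $\mathcal E_s$ is nondecreasing in $s$.

The choice $g'=u_s$ gives
\begin{equation}\label{h1}
\int_\R\mathcal E_s(u_s)\,ds\le\sum_i\|Y_iu\|^2\lesssim\|\nabla u\|^2.
\end{equation}
If $|Y|\le e^r$ with $r\ge0$, then $e^{s\ad Z}Y=e^{(s+r)\ad Z}Y'$ with $|Y'|\le1$. Since $\|\tau_{\exp X}g-g\|\le2\|g-g'\|+\|Xg'\|$, it follows that
\begin{equation}\label{h2}
\|\tau_{\exp Y}u-u\|^2\le5\int_\R\mathcal E_{s+r}(u_s)\,ds.
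\end{equation}

For $k\in\mathbb Z$ the forms $\mathcal F_k=\mathcal E_k-\mathcal E_{k-1}$ are nonnegative, and $\sum_k\mathcal F_k(g)\le\|g\|^2$. Each $\mathcal F_k^{1/2}$ is a seminorm. So $\phi_k(s)=\mathcal F_k(u_s)^{1/2}$ is Lipschitz, and $|\phi_k'(s)|^2\le\mathcal F_k((Zu)_s)$ almost everywhere. By monotonicity
\[
\mathcal E_{s+r}(u_s)\le\mathcal E_s(u_s)+\sum_{s<k<s+r+1}\phi_k(s)^2.
\]
We take $r=Kt_j$, multiply by $t_j^{-2}$ and sum over $j$. By \eqref{h1} and \eqref{h2}, the sum to be estimated is at most a constant times
\[
\|\nabla u\|^2+\sum_k\int_{-\infty}^k\frac{\phi_k(s)^2}{(1+k-s)^2}\,ds.
\]
The one-dimensional Hardy inequality gives
\[
\int_{-\infty}^k\frac{\phi_k(s)^2}{(1+k-s)^2}\,ds\lesssim\phi_k(k)^2+\int_\R|\phi_k'|^2\lesssim\int_k^{k+1}\phi_k^2+\int_\R|\phi_k'|^2.
\]
On $[k,k+1]$ we have $\phi_k(s)^2\le\mathcal E_s(u_s)$, so the sum of the first terms is bounded by \eqref{h1}. The sum of the second terms is at most $\|Zu\|^2$.
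\end{proof}

\begin{lem}\label{nil}
For $u\in C_c^\infty(S)$ let $\delta_r(x)^2=\inf_\ell\fint_{B_H(r)}|u(xh)-\ell(h)|^2\,dh$, the infimum being over affine functions. Then $\sum_jt_j^{-2}\|\delta_{28t_j}\|^2\lesssim\|Du\|^2$.
\end{lem}

\begin{proof}
Choose a Borel function $\varphi\ge0$ on $S$ with $\int_H\varphi(xh^{-1})\,dh=1$ for all $x$. By right invariance, $\int_SF\,d\rho=\int_S\varphi(x)\int_HF(xh)\,dh\,d\rho(x)$ for $F\geq0$. It is therefore enough to prove the inequality on the nilpotent group $H$.

Let $\mathcal L=-\sum_iZ_i^2$. On $H$ we have $\|Z_iZ_kv\|\lesssim\|\mathcal Lv\|$ by \cite{ERS}. The horizontal gradient of an affine function is an arbitrary constant vector. So we may apply the Poincar\'e inequality first to $v-\ell$ and then to $Dv$, which gives
\[
\inf_\ell\fint_{B_H(r)}|v(xh)-\ell(h)|^2\,dh\lesssim r^4\fint_{B_H(9r)}|D^2v(xh)|^2\,dh.
\]
With $v=e^{-r^2\mathcal L}u$ we obtain $\|\delta_r\|\lesssim\|u-e^{-r^2\mathcal L}u\|+\|r^2\mathcal Le^{-r^2\mathcal L}u\|$. By the spectral theorem, the sum in the statement is $\lesssim\|\mathcal L^{1/2}u\|^2=\|Du\|^2$.
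\end{proof}

\begin{proof}[Proof of Theorem \ref{dor}]
By density we may assume that $u\in C_c^\infty(S)$.

\noindent\textsc{step 1}: arbitrary slopes. We claim that
\begin{equation}\label{best}
\sum_{Q\in\D}t_Q^{-2}\inf_{\ell\ \rm affine}\|u-\ell\|^2_{L^2(Q^*)}\lesssim\|\nabla u\|^2.
\end{equation}
Fix $t=t_j$. By Proposition \ref{cyl},
\begin{equation}\label{sumA}
\sum_{z\in\mathcal Z_t}\rho(Q_z)\mathcal A_zF\lesssim\int_SF\,d\rho,\qquad F\ge0.
\end{equation}
In this step, averages in $n$ are over $B_N(14T)$ and averages in $h$ are over $B_H(14t)$. Put $\bar u_z(h)=\fint u(znh)\,dn$. Affine functions satisfy $\ell(znh)=\ell(zh)$, and their class is invariant under translations. So Proposition \ref{cyl}$(iii)$ gives $\inf_\ell\|u-\ell\|^2_{L^2(Q_z^*)}\lesssim\rho(Q_z)(I_z+I_z')$, where
\[
I_z=\fint\!\!\fint|u(znh)-\bar u_z(h)|^2\,dn\,dh,\qquad I'_z=\inf_\ell\fint|\bar u_z(h)-\ell(h)|^2\,dh.
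\]

The distance to a subspace is a seminorm, and $B_H(14t)\subset h'B_H(28t)$ for every $h'\in B_H(14t)$. Hence $I_z'\lesssim\fint\delta_{28t}(znh')^2\,dn$ for each such $h'$. Averaging in $h'$ and using \eqref{sumA}, we get $\sum_z\rho(Q_z)I'_z\lesssim\|\delta_{28t}\|^2$. Lemma \ref{nil} takes care of these terms.

To estimate $I_z$, define for $x\in\mathcal X_t$, $h\in B_H(14t)$ and $m\in N$
\[
\Omega_{x,h}(m)=\Big(\int_N|u(xnhm)-u(xnh)|^2\,dn\Big)^{1/2}.
\]
Since $N$ is normal and $dn$ is right-invariant, $\Omega_{x,h}(m)\le\Omega_{x,h}(mm')+\Omega_{x,h}(m')$. Let $T'=28Te^{14C_2t}$. Averaging over $m'\in B_N(T')$ and using the doubling property of $N$, we find
\begin{equation}\label{supavg}
\sup_{m\in B_N(T')}\Omega_{x,h}(m)^2\lesssim\int_NF(xnh)\,dn,\qquad F(y)=\fint_{B_N(2T')}|u(ym)-u(y)|^2\,dm.
\end{equation}
On the other hand,
\[
I_z\lesssim\fint_{B_N(28T)}\fint\!\!\fint|u(znmh)-u(znh)|^2\,dn\,dh\,dm.
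\]
Since $\Delta=1$ on $N$, all $z\in x\mathcal N_t$ satisfy $\rho(Q_z)\approx w_x|B_N(T)|$, where $w_x=\Delta(x)|B_\oH(t)|$. The balls of radius $14T$ centred in $\mathcal N_t$ cover $N$ with bounded overlap. Using Lemma \ref{distortion}$(ii)$ and \eqref{supavg}, we obtain
\begin{align*}
\sum_{z\in x\mathcal N_t}\rho(Q_z)I_z&\lesssim w_x\fint_{B_N(28T)}\fint\Omega_{x,h}(h^{-1}mh)^2\,dh\,dm\\
&\lesssim w_x\fint\int_NF(xnh)\,dn\,dh\lesssim\sum_{z\in x\mathcal N_t}\rho(Q_z)\mathcal A_zF.
\end{align*}
We sum over $x$ and apply \eqref{sumA}. This gives $\sum_z\rho(Q_z)I_z\lesssim\sup_{m\in B_N(2T')}\|\tau_mu-u\|^2$. Since $2T'\le e^{Kt}$ for a fixed $K$, Lemma \ref{hardy} completes the proof of \eqref{best}.

\noindent\textsc{step 2}: identification of the slopes. Let $\varphi_Q$ be the multiple of $(1-2d(\cdot,Q)/t_Q)_+$ with integral $1$. If $\ell$ is affine with slope $\xi$, integration by parts gives
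\[
\rho(Q)^{1/2}\Big|\int\varphi_QDu\,d\rho-\xi\Big|\lesssim t_Q^{-1}\|u-\ell\|_{L^2(Q^*)}.
\]
The oscillation of $\bx$ on $Q^*$ is $\lesssim t_Q$. In view of \eqref{best}, it thus suffices to prove that for $F\in L^2(\rho)$
\begin{equation}\label{bessel}
\sum_{k\ge0}[F]_k^2\lesssim\|F\|^2,\qquad\text{where}\quad[F]_k^2=\sum_{Q\in\D_k}\rho(Q)\Big|F_Q-\int\varphi_QF\,d\rho\Big|^2.
\end{equation}

The term indexed by $Q$ is $\lesssim\int_{Q^*}|F|^2$, so $[F]_k\lesssim\|F\|$. Let $E_j$ be the conditional expectation with respect to $\D_j$, and let $E_{-1}$ be the identity.

Suppose that $E_jF=0$ with $j<k$. Then $F_Q=0$. The sets of $\D_j$ that meet the support of $\varphi_Q$ lie in $Q^*$, and on each of them $\varphi_Q$ oscillates by $\lesssim t_j/(t_k\rho(Q))$. Hence $[F]_k\lesssim(t_j/t_k)\|F\|$.

Suppose instead that $E_jF=F$ with $j\ge k$. Then $Q$ contributes only if $Q^*$ meets two sets of $\D_j$, and in that case $Q^*\subset\bigcup_{Q'\in\D_j}\partial_{C_3t_k}Q'$. By Theorem \ref{dyadic}$(iii)$, $[F]_k^2\lesssim(t_k/t_j)^\eta\|F\|^2$.

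For general $F$ it follows that $[E_jF]_k\to0$ as $j\to\infty$, and that
\[
[F]_k\lesssim\sum_{j\ge0}\theta^{-\eta|j-k|/2}\|E_{j-1}F-E_jF\|.
\]
Young's inequality and the orthogonality of martingale differences give \eqref{bessel}.
\end{proof}

Since $\sum_{Q\in\D_j}\rho(Q)|(Du)_Q|^2\le\|Du\|^2$, Theorem \ref{dor} contains the Poincar\'e inequality
\begin{equation}\label{poincare}
\sum_{Q\in\D_j}\inf_{c\in\C}\|u-c\|^2_{L^2(Q^*)}\lesssim t_j^2\|\nabla u\|^2.
\end{equation}

\subsection{A criterion of $T(b)$ type}
We now run the stopping time argument of \cite{AHLMT} for an abstract family of local seminorms.

\begin{prop}\label{tb}
Let $\beta_Q$, $Q\in\D$, be seminorms on $L^2_{\rm loc}(S)$. Assume that for some $K$:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\beta_Q(u)\le Kt_Q^{-1}\|u-c\|_{L^2(Q^*)}$ for all $u$ and all $c\in\C$;
\item for every $u\in W^{1,2}(S)$ and $s\ge1$ there is $v\in W^{1,2}(S)$ such that
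\[
s^{-2}\|u-v\|^2+\|\nabla v\|^2+\sum_{t_Q\le s}\beta_Q(v)^2\le K\|\nabla u\|^2.
\]
\end{enumerate}
Then $\sum_{Q\in\D}\beta_Q(u)^2\lesssim\|\nabla u\|^2$ for all $u\in W^{1,2}(S)$.
\end{prop}

\begin{proof}
Let $\nu_Q=\max_{|\xi|=1}\beta_Q(\xi\cdot\bx)$, attained at a unit vector $\omega_Q\in\C^q$. By (a),
\begin{equation}\label{principal}
\nu_Q^2\lesssim\rho(Q),\qquad\big|\beta_Q(u)-\beta_Q((Du)_Q\cdot\bx)\big|\le Ke_Q(u).
\end{equation}
By Theorem \ref{dor} and the Carleson embedding theorem, it suffices to prove that
\begin{equation}\label{carleson}
\sum_{Q'\prec Q}\nu_{Q'}^2\lesssim\rho(Q),\qquad Q\in\D.
\end{equation}
The Hahn--Banach theorem gives a linear form on $\C^q$ that is dominated by $\beta_Q(\xi\cdot\bx)$ and equals $\nu_Q$ at $\omega_Q$. Its norm is $\nu_Q$, so it must be $\nu_Q\langle\cdot,\omega_Q\rangle$. Thus
\begin{equation}\label{hb}
\nu_Q|\langle\xi,\omega_Q\rangle|\le\beta_Q(\xi\cdot\bx),\qquad\xi\in\C^q.
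\end{equation}

\noindent\textsc{step 1}: test functions. Let $\sigma\in(0,1)$ be small, let $Q=Q_z$ satisfy $t_Q\ge1/\sigma$, and let $\omega\in\C^q$ be a unit vector. Multiplying $\omega\cdot(\bx-\bx(z))$ by a Lipschitz cutoff, and using \eqref{star}, we get a function $u$ with $Du=\omega$ on $Q$ and $\|\nabla u\|^2\lesssim\rho(Q)$. Take $v$ as in (b) with $s=\sigma t_Q$, and put $F=Dv$. Then $\fint_Q|F|^2\le C_4^2$, where $C_4\ge1$ is independent of $Q$, $\omega$ and $\sigma$.

Put $g=v-u$, $r=\sigma^{1/2}t_Q$ and $\zeta=\min\{1,d(\cdot,S\setminus Q)/r\}$. We have
\[
\int_QDg\,d\rho=\int_{\partial_rQ}(1-\zeta)Dg\,d\rho-\int_QgD\zeta\,d\rho.
\]
By Theorem \ref{dyadic}$(iii)$ and (b), this gives $|F_Q-\omega|\lesssim\sigma^{\eta/4}+\sigma^{1/2}$. We fix $\sigma$ so that $|F_Q-\omega|\le1/4$.

\noindent\textsc{step 2}: stopping time. Call $Q'\prec Q$ \emph{bad} if $\re\langle F_{Q'},\omega\rangle<1/2$ or $|F_{Q'}|>6C_4^2$. Let $\{Q_i\}$ be the maximal bad sets. Let $\Sigma_1$ be the union of those that satisfy the first condition, and $\Sigma_2$ the union of the others. Then $\rho(\Sigma_2)\le\rho(Q)/(36C_4^2)$. Moreover
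\[
\tfrac34\rho(Q)\le\re\int_Q\langle F,\omega\rangle\,d\rho\le\tfrac12\rho(Q)+C_4\rho(Q)^{1/2}\rho(Q\setminus\Sigma_1)^{1/2},
\]
so $\rho(Q\setminus\Sigma_1)\ge\rho(Q)/(16C_4^2)$. Therefore
\begin{equation}\label{packing}
\sum_i\rho(Q_i)\le\Big(1-\frac1{32C_4^2}\Big)\rho(Q).
\end{equation}

Let $\D^\omega=\{Q'\in\D:|\omega_{Q'}-\omega|\le1/(24C_4^2)\}$. Let $\mathcal G$ consist of the sets $Q'\prec Q$ in $\D^\omega$ such that $Q'\prec Q_i$ holds for no $i$. For $Q'\in\mathcal G$ we have $|\langle F_{Q'},\omega_{Q'}\rangle|\ge1/4$. By \eqref{hb} and \eqref{principal},
\[
\nu_{Q'}\le4\beta_{Q'}(v)+4Ke_{Q'}(v).
\]
When $t_{Q'}\le s$ we sum the squares by (b) and Theorem \ref{dor}. There remain boundedly many generations, for which we use $\nu_{Q'}^2\lesssim\rho(Q')$. Hence $\sum_{Q'\in\mathcal G}\nu_{Q'}^2\lesssim\rho(Q)$.

Let $\mathcal C(Q)$ be the sum of $\nu_{Q'}^2$ over the sets $Q'\prec Q$ in $\D^\omega$. We have shown that $\mathcal C(Q)\le C\rho(Q)+\sum_i\mathcal C(Q_i)$ if $t_Q\ge1/\sigma$. If $t_Q<1/\sigma$, then $\mathcal C(Q)\le C\rho(Q)$ by \eqref{principal}. Induction on the generation, with \eqref{packing}, gives $\mathcal C(Q)\le32C_4^2C\rho(Q)$. Finitely many families $\D^\omega$ cover $\D$, so \eqref{carleson} follows.
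\end{proof}

\section{The SRP on Lie groups}\label{sec:srp}

Theorems \ref{main} and \ref{main2} will both follow from the next statement.

\begin{thm}\label{general}
If $M$ is a standard space and $M\sim S$ for a nontrivial split solvable group $S$ with its right Haar measure, then $M$ has the SRP.
\end{thm}

Let $\Phi$, $J$ and $J'$ be as in Lemma \ref{transplant}, with $M'=S$. For $Q\in\D$ put
\[
\widetilde Q=\Phi^{-1}(Q),\qquad U_Q=\Phi^{-1}\big(Q^{(t_Q/2)}\big).
\]
We fix $j_0$ large and $c_0>0$ small, so that for $j\ge j_0$ we have $C_1<t_j/4$ and every ball of $M$ of radius $4c_0t_j$ lies in some $U_Q$, $Q\in\D_j$. The sets $U_Q$ of one generation have bounded overlap. By Lemma \ref{transplant}$(ii)$ and Theorem \ref{dyadic}$(ii)$, $\mu(\widetilde Q)\approx\rho(Q)$ for $j\geq j_0$.

We extend $L$ to $\Dom(L)+\C$ by $L1=0$. For $Q\in\D_j$ with $j\ge j_0$, and $f\in L^2_{\rm loc}(M)$, define the seminorm
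\[
\widetilde\beta_Q(f)=\inf_{v\in\Dom(L)+\C}\Big(t_Q^{-1}\|f-v\|_{L^2(U_Q)}+t_Q\|Lv\|_{L^2(U_Q)}\Big).
\]
For $j<j_0$ we put $\widetilde\beta_Q=0$. The following lemma replaces the off-diagonal estimates.

\begin{lem}\label{glue}
If $f\in L^2(\mu)$, $j\ge j_0$ and $t_j\le t\le t_{j+1}$, then
\[
\|tLR_tf\|^2\lesssim\sum_{Q\in\D_j}\widetilde\beta_Q(f)^2.
\]
\end{lem}

\begin{proof}
We first recall the Caccioppoli inequality. Let $w\in\Dom(L)+\C$, and let $\zeta$ be real, Lipschitz and compactly supported. By the product rule,
\[
\langle A\nabla(\zeta w),\nabla(\zeta w)\rangle=\langle aLw,\zeta^2w\rangle+\langle wA\nabla\zeta,\nabla(\zeta w)\rangle-\langle A(\nabla(\zeta w)-w\nabla\zeta),w\nabla\zeta\rangle.
\]
Hence \eqref{ell} gives
\begin{equation}\label{cacc}
\|\nabla(\zeta w)\|^2\lesssim\|w\nabla\zeta\|^2+t^{-2}\|\zeta w\|^2+t^2\|\zeta Lw\|^2.
\end{equation}

In the rest of the proof $Q$ and $Q'$ range over $\D_j$. Let $v_Q\in\Dom(L)+\C$ be any functions with
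\[
\mathcal B^2=\sum_Q\Big(t^{-2}\|f-v_Q\|^2_{L^2(U_Q)}+t^2\|Lv_Q\|^2_{L^2(U_Q)}\Big)<\infty.
\]
We must show that $\|f-R_tf\|\lesssim t\mathcal B$.

Put $d_Q=d(\cdot,M\setminus U_Q)/(c_0t_j)$ and $\zeta_Q=\min\{1,d_Q\}$. The functions $\min\{1,(d_Q-2)_+\}$ have a locally finite sum, which lies between $1$ and a constant. Dividing by this sum, we get a partition of unity $\{\chi_Q\}$. We have $|\nabla\chi_Q|+|\nabla\zeta_Q|\lesssim t^{-1}1_{U_Q}$, and $\zeta_Q=1$ near the support of $\chi_Q$.

Let $v=\sum_Q\chi_Qv_Q$. Then $\|f-v\|\le t\mathcal B$. Since $f\in L^2(\mu)$, inequality \eqref{cacc} for $\zeta_Qv_Q$ shows that the series converges in $W^{1,2}(M)$. It also justifies the rearrangements below. Using $\sum_Q\nabla\chi_Q=0$, we get for $\phi\in W^{1,2}(M)$
\begin{align*}
\langle A\nabla v,\nabla\phi\rangle&=\sum_Q\langle(v_Q-f)A\nabla\chi_Q,\nabla\phi\rangle+\sum_Q\langle\chi_Q\,aLv_Q,\phi\rangle\\
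&\quad-\sum_{Q,Q'}\langle\chi_{Q'}A\nabla(v_Q-v_{Q'}),\phi\nabla\chi_Q\rangle.
\end{align*}
By bounded overlap, the first sum is $\lesssim\mathcal B\|\nabla\phi\|$ and the second is $\lesssim t^{-1}\mathcal B\|\phi\|$. For the third we use \eqref{cacc} again:
\[
\sum_{Q,Q'}\|\nabla(\zeta_Q\zeta_{Q'}(v_Q-v_{Q'}))\|^2\lesssim\sum_{Q,Q'}\int_{U_Q\cap U_{Q'}}\Big(\frac{|v_Q-v_{Q'}|^2}{t^2}+t^2|Lv_Q-Lv_{Q'}|^2\Big)d\mu\lesssim\mathcal B^2.
\]
So the third sum is also $\lesssim t^{-1}\mathcal B\|\phi\|$. By \eqref{res2}, $\|v-R_tv\|\lesssim t\mathcal B$. Since $1-R_t$ is uniformly bounded, the same estimate holds for $f$.
\end{proof}

\begin{prop}\label{sq1}
For $f\in W^{1,2}(M)$ we have $\displaystyle\int_{t_{j_0}}^\infty\|tLR_tf\|^2\frac{dt}t\lesssim\|\nabla f\|^2$.
\end{prop}

\begin{proof}
Taking $v=0$ in the definition of $\widetilde\beta_Q$ and summing a geometric series, we get $\sum_Q\widetilde\beta_Q(g)^2\lesssim\|g\|^2$. By Lemma \ref{transplant}$(iii)$,
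\begin{equation}\label{error}
\sum_{Q\in\D}\widetilde\beta_Q(g-JJ'g)^2\lesssim\|\nabla g\|^2,\qquad g\in W^{1,2}(M).
\end{equation}
We apply Proposition \ref{tb} to $\beta_Q(u)=\widetilde\beta_Q(Ju)$. For condition (a), take $v=c$ and use Lemma \ref{transplant}$(i)$. For (b), let $g=R_sJu$ and $v=J'g$. By \eqref{res2},
\[
s^{-1}\|Ju-g\|+\|\nabla g\|+s\|Lg\|\lesssim\|\nabla u\|.
\]
Since $s\ge1$, Lemma \ref{transplant} gives $s^{-1}\|u-v\|+\|\nabla v\|\lesssim\|\nabla u\|$. Using $g$ itself as a competitor in $\widetilde\beta_Q(g)$, together with \eqref{error}, we get
\[
\sum_{t_Q\le s}\beta_Q(v)^2\lesssim\|\nabla g\|^2+\sum_{t_j\le s}t_j^2\|Lg\|^2\lesssim\|\nabla u\|^2.
\]
So (b) holds. Proposition \ref{tb} for $u=J'f$, and \eqref{error} for $g=f$, now give $\sum_Q\widetilde\beta_Q(f)^2\lesssim\|\nabla f\|^2$. We conclude by Lemma \ref{glue}.
\end{proof}

We also need a square function estimate for $\psi_t=t^2LR_t^2=(1-R_t)R_t$. To handle the factor $b$ we use the adapted martingales of Coifman, Jones and Semmes \cite{CJS}.

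\begin{prop}\label{sq2}
For $g\in L^2(\mu)$ we have $\displaystyle\int_{t_{j_0}}^\infty\|\psi_tg\|^2\frac{dt}t\lesssim\|g\|^2$.
\end{prop}

\begin{proof}
For $j\ge j_0$ let $\widetilde E_j$ be the conditional expectation with respect to $\{\widetilde Q:Q\in\D_j\}$. Write $\phi=(\phi-JJ'\phi)+JJ'\phi$. Then Lemma \ref{transplant} and \eqref{poincare} give $\|\phi-\widetilde E_j\phi\|\lesssim t_j\|\nabla\phi\|$. By \eqref{res1},
\begin{equation}\label{ao1}
\|\psi_th\|\lesssim(t_j/t)\|h\|\qquad\text{if }\widetilde E_j(ah)=0.
\end{equation}

Next let $\widetilde E_jh=h$ and $1\le t\le t_j$. We have $\Phi(\partial_t\widetilde Q)\subset\partial_{Ct}Q$. By Lemma \ref{transplant}$(ii)$ and Theorem \ref{dyadic}$(iii)$, $(iv)$, it follows that $\mu(\partial_t\widetilde Q)\lesssim(t/t_j)^\eta\mu(\widetilde Q)$ when $t/t_j$ is small. When $t\approx t_j$ this bound is trivial. Define $h'=h\min\{1,d(\cdot,M\setminus\widetilde Q)/t\}$ on each $\widetilde Q$. Then $h'\in W^{1,2}(M)$, and by \eqref{res1} and \eqref{res2}
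\begin{equation}\label{ao2}
\|\psi_th\|\lesssim\|h-h'\|+t\|\nabla h'\|\lesssim(t/t_j)^{\eta/2}\|h\|.
\end{equation}

Put $G_{j_0-1}=g$. For $j\ge j_0$ put $G_j=\widetilde E_j(ag)/\widetilde E_ja$ and $g_j=G_{j-1}-G_j$. Then $\|G_j\|\lesssim\|g\|$ and $\widetilde E_j(ag_j)=0$. For $j>j_0$ we also have $\widetilde E_{j-1}g_j=g_j$ and
\[
|g_j|\lesssim|(\widetilde E_{j-1}-\widetilde E_j)(ag)|+|\widetilde E_j(ag)|\,|(\widetilde E_{j-1}-\widetilde E_j)a|.
\]
Since $a$ is bounded, the numbers $\int_{\widetilde Q}|(\widetilde E_{j-1}-\widetilde E_j)a|^2d\mu$, $Q\in\D_j$, satisfy the Carleson condition by orthogonality. Hence $\sum_j\|g_j\|^2\lesssim\|g\|^2$.

By \eqref{ao2}, $\psi_tG_j\to0$ as $j\to\infty$. So \eqref{ao1} and \eqref{ao2} give
\[
\|\psi_tg\|\lesssim\sum_{j\ge j_0}\min\{t/t_j,\,t_j/t\}^{\eta/2}\|g_j\|,\qquad t\ge t_{j_0},
\]
and Schur's test finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
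Let $f\in W^{1,2}(M)$, $f_1=R_1f$ and $f_0=f-f_1=Lf_1$. By \eqref{res2},
\[
\|f_0\|+\|\nabla f_0\|+\|\nabla f_1\|\lesssim\|\nabla f\|.
\]
Theorem \ref{inhom} gives $\|L^{1/2}f_0\|\lesssim\|\nabla f\|$. Since $f_1\in\Dom(L)$, we have the absolutely convergent representation
\[
L^{1/2}f_1=\frac{16}\pi\int_0^\infty\psi_t\,(tLR_tf_1)\,\frac{dt}t.
\]
The integral over $(0,t_{j_0})$ has norm $\lesssim\|Lf_1\|\lesssim\|\nabla f\|$. We pair the rest with $g\in L^2(\mu)$. We have $\psi_t^*=\bar a\psi_t'\bar b$, where $\psi'_t$ is built from the operator $L'$ of Remark \ref{upper}. By Proposition \ref{sq1} for $L$ and Proposition \ref{sq2} for $L'$,
\[
\int_{t_{j_0}}^\infty|\langle tLR_tf_1,\psi_t^*g\rangle|\frac{dt}t\lesssim\|\nabla f_1\|\,\|g\|.
\]
Thus $\|L^{1/2}f\|\lesssim\|\nabla f\|$, and Remark \ref{upper} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ is compact or has a spectral gap, we use Remark \ref{upper}. Suppose that $G$ is noncompact and has no spectral gap. Since $\|\tau_gf-f\|\le d(1,g)\|\nabla f\|$, the regular representation has almost invariant vectors, so $G$ is amenable. Proposition \ref{shadow} and Theorem \ref{general} then give the result.
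\end{proof}

\section{The SRP on manifolds and perturbation of the coefficients}\label{sec:man}

\subsection{Manifolds quasi-isometric to Lie groups}
The volume of a left-invariant metric is a left Haar measure. So the large scale analysis above is needed here only for unimodular groups.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $M$ be quasi-isometric to $G$. We may assume that $M$ is noncompact. Let $M'$ denote $G$ with a left-invariant Riemannian metric and its volume, regarded as a space of type (R). On spaces of type (R) unit balls have volume $\approx1$, so $M\sim M'$. If $G$ is amenable and unimodular, we conclude by Proposition \ref{shadow} and Theorem \ref{general}.

In the other cases $M'$ has a spectral gap. For unimodular nonamenable $G$ this was seen in the proof of Theorem \ref{main}. If $G$ is not unimodular, some left-invariant field $X$ has constant divergence $c\ne0$, and
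\[
|c|\,\|u\|^2=\Big|\int_{M'} X|u|^2\Big|\le2\|u\|\,\|Xu\|.
\]
The gap passes to $M$, because by Lemma \ref{transplant}
\[
\|f\|\lesssim\|f-JJ'f\|+\|J'f\|\lesssim\|\nabla f\|+\|\nabla J'f\|\lesssim\|\nabla f\|.
\]
So Remark \ref{upper} applies.

It remains to check the two examples, both of which are of type (R). A homogeneous manifold is quasi-isometric to the identity component of its isometry group. A normal covering of a closed manifold is quasi-isometric to its deck group. If that group is virtually polycyclic, it has a finite index subgroup that is a cocompact lattice in a connected solvable Lie group \cite[Theorems 3.1 and 4.28]{Ra}.
\end{proof}

\subsection{Lipschitz dependence}
As in the Euclidean case, the estimate for complex coefficients controls perturbations. The conclusion is of interest even for self-adjoint operators, for which the square root estimate itself is immediate.

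\begin{thm}
Let $M$ be as in Theorem \ref{main} or Theorem \ref{main2}. If $(A_0,b_0)$ and $(A_1,b_1)$ satisfy \eqref{ell}, then the corresponding operators satisfy
\[
\|L_1^{1/2}f-L_0^{1/2}f\|\lesssim\big(\|A_1-A_0\|_\infty+\|b_1-b_0\|_\infty\big)\|\nabla f\|,\qquad f\in W^{1,2}(M).
\]
\end{thm}

\begin{proof}
Let $\varepsilon$ be the quantity in parentheses. By the SRP we may assume that $0<\varepsilon<\kappa/4$. For $|w|<\kappa/(2\varepsilon)$, the coefficients $A_0+w(A_1-A_0)$ and $b_0+w(b_1-b_0)$ satisfy \eqref{ell} with constants $\kappa/2$ and $2\Lambda$. They define operators $L_w$ whose resolvents $R_t^w$ are holomorphic in $w$. For $s>0$ the function
\[
w\mapsto R_s^wL_w^{1/2}f=\frac2\pi\int_0^\infty L_wR_t^wR_s^wf\,dt
\]
is holomorphic, since the integrand has norm $\lesssim\min\{s^{-2},t^{-2}\}\|f\|$. By the SRP this function is bounded by $C\|\nabla f\|$, uniformly in $s$. By the Schwarz lemma its values at $0$ and $1$ differ by $\lesssim\varepsilon\|\nabla f\|$. Letting $s\to0$ gives the claim.
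\end{proof}

\end{document}
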